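\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ONE}{{\bf 1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Typical and rare exits of a small diffusion\\ from an unstable equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study small white noise perturbations of a $C^2$ vector field near an unstable fixed point with arbitrary linearization. The noise is shown to act as a Gaussian displacement of the initial point, even on events of polynomially small probability. This extends a theorem of Bakhtin (2008), gives the joint asymptotic law of the exit time and exit point, and proves a conjecture of Mikami (1995). For a hyperbolic fixed point we obtain sharp asymptotics of the exit time tail uniformly over all times.
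\end{abstract}

\section{Introduction}
A diffusion with small noise intensity $\eps$ leaves a neighborhood of an unstable fixed point in a time $\tau_\eps$ of order $\ell=\ln(1/\eps)$, and its atypical exits have probabilities polynomial in $\eps$. These effects are too fine for the large deviation theory of~\cite{FW}. They govern the dynamics near noisy heteroclinic networks, see~\cite{B11,BCP}.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the real parts of the eigenvalues of the linearization. Kifer~\cite{Kifer81} proved that $\tau_\eps/\ell\to1/\lambda_1$ in probability. Limit laws for the exit point and the exit time were found in~\cite{Eizenberg} and~\cite{Day}. For additive isotropic noise and a simple real leading eigenvalue, Bakhtin~\cite{B08} proved that the exit point and $\tau_\eps-\ell/\lambda_1$ converge almost surely. Finer scaling limits appear in~\cite{B11} under a no-resonance condition, in~\cite{AB} on the plane, and in~\cite{BP-Jordan} for a single Jordan block.

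Concerning long exit times, Mikami conjectured (\cite[Conjecture 1.5]{Mikami}, see also the introduction to~\cite{BC1}) that
\begin{equation}\label{eq:mikami}
\lim_{\eps\to0}\frac{\ln\Pp\{\tau_\eps>\alpha\ell\}}{\ln\eps}=\beta(\alpha):=\sum_{j=1}^d\max(\alpha\lambda_j-1,0).
\end{equation}
Sharp asymptotics in dimension one are given in~\cite{BP-Malliavin,BP-tails}. The closest results to ours are those of Bakhtin and Chen. They proved~\eqref{eq:mikami} in~\cite{BC1} for elliptic noise and a repelling point with real simple eigenvalues and a $C^5$ linearizing conjugacy, with exact constants for boxes in the linearizing coordinates. In the same setting they found the probabilities of atypical exit locations~\cite{BC2}, and named the joint law of time and location, and the case of saddles, as further problems. Planar saddles were treated in~\cite{BCP}.

Here we work in any dimension, with $C^2$ coefficients and with no condition on the spectrum besides $\lambda_1>0$. Saddles, complex or multiple eigenvalues, Jordan blocks, resonances, neutral directions and degenerate controllable noise are all allowed. We show that the diffusion follows an unperturbed orbit whose initial point is Gaussian up to a small \emph{relative} error. From this we derive the theorem of~\cite{B08} in this generality and with a rate, the joint law of the exit time and exit point on every logarithmic time scale, and~\eqref{eq:mikami} with the exact prefactor. For a hyperbolic point we also cover all longer times.

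The idea of replacing noise by a random initial condition appears, for typical events, in~\cite{Eizenberg,B08,BCHK}. We combine it with the graph transform and shadowing of hyperbolic dynamics~\cite{KH} and with the stratification of Wiener measure by Cameron--Martin shifts~\cite{DLS}. For long times we use a Lyapunov function argument in the spirit of~\cite{CV}, with a weight modeled on the escape functions of~\cite{Sj}.

Section~\ref{sec:setting} contains the assumptions and the statements. The linearized dynamics is analyzed in Section~\ref{sec:linear}, orbits of the unperturbed system in Section~\ref{sec:shadow}, and the effect of the noise in Section~\ref{sec:noise}. The exit asymptotics are derived in Sections~\ref{sec:proofs} and~\ref{sec:long}. Several technical proofs are postponed to Section~\ref{sec:aux}.

\section{The setting and the main results}\label{sec:setting}
Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ be of class $C^2$, and let $G$ be a compact set with $0$ in its interior. Only a neighborhood of $G$ matters, so we take $b$ and $\sigma$ compactly supported. Let $S^t$ be the flow of $b$ and $W$ a standard Wiener process in $\R^{d'}$. For fixed $x,x'\in\R^d$ consider
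\[
dX_\eps=b(X_\eps)\,dt+\eps\sigma(X_\eps)\,dW,\qquad X_\eps(0)=x+\eps x',
\]
in its version continuous in $(\eps,t)$. Let $\tau_\eps$ be the first time $X_\eps$ hits $\partial G$, and $H_\eps=X_\eps(\tau_\eps)$. The hitting time and point for the orbit $S^ty$ are denoted by $T(y)$ and $H(y)$.

We assume that $b(0)=0$ and set $A=Db(0)$. The real parts of the eigenvalues of $A$, with multiplicities, are $\lambda_1\ge\dots\ge\lambda_d$, and $\lambda_{d+1}=-\infty$. We always assume that $\lambda_1>0$, that for some $C,\mu>0$
\begin{equation}\label{eq:stable}
x_t:=S^tx\in\mathop{\rm int}G,\qquad |x_t|\le Ce^{-\mu t},\qquad t\ge0,
\end{equation}
and that the matrix
\begin{equation}\label{eq:kalman}
\int_0^te^{sA}\sigma(0)\sigma(0)^\top e^{sA^\top}ds
\end{equation}
is positive definite for one, hence every, $t>0$. This holds if $\sigma(0)$ has rank $d$, and also for the underdamped Langevin equation.

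The letters $C,c,\kappa$ denote positive constants that may change from line to line. The symbol $O(\eps^\infty)$ means $O(\eps^p)$ for every $p$.

Call $k$ a \emph{gap index} if $\lambda_k>\max(\lambda_{k+1},0)$. Given such $k$, let $E^+$, $E^0\subset E^+$ and $E^-$ be the spectral subspaces of $A$ for real parts $\ge\lambda_k$, $=\lambda_k$ and $<\lambda_k$. Let $\Pi^+,\Pi^0,\Pi^-$ be the spectral projections, and put
\[
\Lambda=\lambda_1+\dots+\lambda_k .
\]
By the Hadamard--Perron theorem (\cite[Section 6.2]{KH}, \cite[Chapter IX]{Hartman}) there is a $C^1$ map $\psi$ from a neighborhood of $0$ in $E^+$ to $\R^d$, with $\psi(0)=0$ and $\Pi^+\psi(w)=w$, whose image is locally invariant and tangent to $E^+$ at $0$. For small $w$ the backward orbit of $\psi(w)$ stays in this image, and for every $\lambda'<\lambda_k$
\begin{equation}\label{eq:backward}
|S^{-t}\psi(w)|\le C_{\lambda'}e^{-\lambda't}|w|,\qquad t\ge0.
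\end{equation}
Conversely, a backward orbit that is $O(e^{-rt})$ for some $r>\max(\lambda_{k+1},0)$ eventually lies in the image of $\psi$.

Let $\gamma$ be the set of points whose backward orbit lies in $\mathop{\rm int}G$ and tends to $0$ along the image of $\psi$. We use two geometric conditions.
\begin{itemize}
\item[(E)] The forward orbit of every point of $\gamma\setminus\{0\}$ leaves $G$.
\item[(T)] Condition (E) holds, and near each point of $\Sigma=H(\gamma\setminus\{0\})$ the boundary $\partial G$ is a $C^1$ hypersurface transversal to $b$.
\end{itemize}
Each of them, if true for $k$, is true for all smaller gap indices.

The next lemma, proved in Section~\ref{sec:linear}, introduces the objects in our formulas. Volumes and determinants are Euclidean, and $\Phi(t)=DS^t(x)$.

\begin{lemma}\label{lm:objects} Let $k$ be a gap index.
\begin{enumerate}
\item The space $E^-_x=\{v:\limsup_{t\to\infty}t^{-1}\ln|\Phi(t)v|<\lambda_k\}$ has dimension $d-k$. Fix a complement $V$, let $\Pi_V$ be the projection on $V$ along $E_x^-$, and let $\Psi(t)=\Pi_V\Phi(t)^{-1}$. Then $\|\Psi(t)\|\le C_{\lambda'}e^{-\lambda't}$ for all $\lambda'<\lambda_k$, and the Gaussian vector
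\[
N=\Pi_Vx'+\int_0^\infty\Psi(s)\sigma(x_s)\,dW(s)
\]
has a density $\varphi$ on $V$.
\item The limits along integers
\[
J=\lim_{n\to\infty}e^{\Lambda n}\bigl|\det\Psi(n)|_{E^+}\bigr|,\qquad \Theta=\lim_{n\to\infty}\Psi(n)e^{nA}\Pi^0
\]
exist and are approached exponentially fast. Moreover, $J>0$ and $\Theta$ is injective on $E^0$.
\item Under {\rm(E)}, the formula $\nu(B)=\lim_{t\to\infty}e^{\Lambda t}\mathop{\rm vol}(\Pi^+S^{-t}B)$ defines a finite nonzero Borel measure on $\gamma$, and $\nu(S^{-t}B)=e^{-\Lambda t}\nu(B)$ for $t\ge0$.
\end{enumerate}
\end{lemma}

If $x=0$ and $V=E^+$, then $\Psi(t)=e^{-tA}\Pi^+$, $J=1$ and $\Theta=\Pi^0$. Let $\hat\nu$ be the image of $\nu$ under $H$. By Part 3, in the coordinates $y=S^{-s}q$, with $s>0$ and $q\in\Sigma$,
\begin{equation}\label{eq:polar}
\nu(dy)=\Lambda e^{-\Lambda s}\,ds\,\hat\nu(dq).
\end{equation}

\begin{theorem}\label{th:main} Let $k$ be a gap index satisfying {\rm(E)}, and let $\alpha>0$, $\alpha\lambda_{k+1}<1$. There are a number $\kappa>0$, random vectors $N_\eps\in V$, and a random $\eps_0>0$ with $\Pp\{\eps_0\le\eps\}=O(\eps^\infty)$, with the following properties.
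\begin{enumerate}
\item For all $\eps<\eps_0$,
\[
|N_\eps-N|\le\eps^\kappa,\qquad \sup_{t\le\min(\tau_\eps,\alpha\ell)}|X_\eps(t)-S^t(x+\eps N_\eps)|\le\eps^\kappa .
\]
\item Uniformly over all Borel sets $B\subset V$,
\[
\Pp\{N_\eps\in B\}=(1+O(\eps^\kappa))\,\Pp\{N\in B\}+O(\eps^\infty).
\]
\end{enumerate}
\end{theorem}

Typical exits are described by the smallest gap index, for which $E^0=E^+$.

\begin{theorem}\label{th:typical} Let the smallest gap index satisfy {\rm(T)}, and let $\Nc=(\Theta|_{E^+})^{-1}N$. There is $\kappa>0$ such that with probability $1$
\[
\tau_\eps=T(\psi(\eps\Nc))+O(\eps^\kappa),\qquad H_\eps=H(\psi(\eps\Nc))+O(\eps^\kappa).
\]
Also, $\Pp\{\tau_\eps\le(\lambda_1^{-1}-\delta)\ell\}=O(\eps^\infty)$ for every $\delta>0$.
\end{theorem}

\begin{remark}\rm For $k=1$ the set $\Sigma$ consists of the exit points $q_\pm$ of the two branches of $\gamma$, and $T(\psi(w))+\lambda_1^{-1}\ln|w|$ tends to the constants $h_\pm$ of~\cite{B08} as $w\to0$ along the two half-lines. So the limit theorem of~\cite{B08} is the case $k=1$, $\sigma=I$, $x'=0$. If also $x=0$, the variance of $\Nc$ is $\|\Pi^+\|^2/(2\lambda_1)$. This is the value $1/(2\lambda_1)$ given there when $E^-\perp E^+$.
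\end{remark}

The next theorem says that the joint density of $(\tau_\eps,H_\eps)$ with respect to $ds\,\hat\nu(dq)$ is asymptotically
\[
p_\eps(s,q)=J\Lambda\,\eps^{-k}e^{-\Lambda s}\,\varphi\bigl(\eps^{-1}\Theta S^{-s}q\bigr).
\]

\begin{theorem}\label{th:joint} Let $k$ be a gap index satisfying {\rm(T)}, and let $\alpha>0$, $\alpha\lambda_{k+1}<1$. There are $\delta,\kappa>0$ such that for every Lipschitz function $f$ on $\partial G$, uniformly in $t\in[(\lambda_k^{-1}-\delta)\ell,\alpha\ell]$,
\[
\E f(H_\eps)\ONE_{\{\tau_\eps>t\}}=\int_t^\infty\!\!\int_\Sigma\bigl(f(q)+O(\eps^\kappa)\bigr)\,p_\eps(s,q)\,\hat\nu(dq)\,ds .
\]
\end{theorem}

\begin{corollary}\label{cor:mikami} If the largest gap index satisfies {\rm(E)}, then~\eqref{eq:mikami} holds for all $\alpha>0$. If a gap index $k$ satisfies {\rm(T)} and $\alpha\lambda_{k+1}<1<\alpha\lambda_k$, then
\[
\Pp\{\tau_\eps>\alpha\ell\}=\bigl(J\varphi(0)\nu(\gamma)+O(\eps^\kappa)\bigr)\,\eps^{\beta(\alpha)} .
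\]
\end{corollary}

\begin{corollary}\label{cor:location} Let $k'<k$ be consecutive gap indices, let $k$ satisfy {\rm(T)}, and suppose that $A=\lambda_kI$ on $E^0$. Let $f$ be Lipschitz and vanish near the exit set $\Sigma'$ associated with $k'$. Then $\vartheta(q)=\lim_{s\to\infty}e^{\lambda_ks}\Theta S^{-s}q$ exists on $\Sigma$, is nonzero off $\Sigma'$, and
\[
\eps^{k-\Lambda/\lambda_k}\,\E f(H_\eps)=\frac{J\Lambda}{\lambda_k}\int_{\Sigma\setminus\Sigma'} f(q)\int_0^\infty r^{\Lambda/\lambda_k-1}\varphi(r\vartheta(q))\,dr\,\hat\nu(dq)+O(\eps^\kappa).
\]
\end{corollary}

Times much longer than $\ell$ require a global assumption on the flow in $G$.

\begin{theorem}\label{th:long} Suppose that $A$ has no eigenvalues on the imaginary axis, that $\{0\}$ is the only complete orbit contained in $G$, and that the largest gap index $k$ satisfies {\rm(T)}. There are numbers $\Lambda_\eps=\Lambda+O(\eps^\kappa)$, independent of $x$ and $x'$, such that for every $\alpha>1/\lambda_k$, with some $\kappa=\kappa(\alpha)>0$,
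\[
\Pp\{\tau_\eps>t\}=(1+O(\eps^\kappa))\,J\varphi(0)\nu(\gamma)\,\eps^{-k}e^{-\Lambda_\eps t}\qquad\mbox{uniformly in }t\in[\alpha\ell,\infty).
\]
\end{theorem}

\begin{remark}\rm The time ranges in Theorem~\ref{th:joint} for consecutive gap indices can be made to overlap. Hence, under the assumptions of Theorem~\ref{th:long}, our results give $\Pp\{\tau_\eps>t\}$ with relative error $O(\eps^\kappa)$ for \emph{all} $t\ge0$. The number $\Lambda_\eps$ is the principal Dirichlet eigenvalue. For elliptic noise, its convergence to $\Lambda$ is due to Kifer~\cite{Kifer80}.
\end{remark}

\begin{remark}\rm We do not determine the best exponent $\kappa$. Also, $x'$ is fixed here, while~\cite{BC1} allows it to grow as $\eps\to0$ and~\cite{BC2} allows it to be random.
\end{remark}

\section{Linearization}\label{sec:linear}
Fix a gap index $k$ and $\alpha>0$ with $\alpha\lambda_{k+1}<1$. Choose $a,a'$ such that
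\[
\max(\lambda_{k+1},0)<a<a'<\lambda_k,\qquad a\alpha<1,\qquad a'>\lambda_k-\mu .
\]
From now on $\lambda'$ is any number in $(a',\lambda_k)$, and constants may depend on it. Let $L=e^A$ and $L_\pm=L|_{E^\pm}$. We use a norm $|y|=\max(|\Pi^+y|,|\Pi^-y|)$, built from norms on $E^\pm$ for which
\[
\|L_+^{-1}\|<\theta e^{-a'},\qquad \|L_-\|<\theta e^{a}
\]
with some $\theta\in(0,1)$. The following version of the graph transform is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:graph} There is $\eta>0$ with the following property. With every sequence of matrices $(M_n)_{n\ge n_0}$ such that $\|M_n-L\|\le\eta$ one can associate uniformly bounded projections $P_n$ onto $E^+$ and operators $Q_n$ on $E^+$, depending only on $(M_i)_{i\ge n}$, such that
\[
P_{n+1}M_n=Q_nP_n,\qquad \|Q_n^{-1}\|\le\theta e^{-a'},
\]
and:
\begin{enumerate}
\item[\rm(a)] If $M_i=L$ for all $i\ge n$, then $P_n=\Pi^+$ and $Q_n=L_+$.
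\item[\rm(b)] For two sequences, $\|P_n-P'_n\|+\|Q_n-Q'_n\|\le C\sum_{i\ge n}\theta^{i-n}\|M_i-M_i'\|$.
\item[\rm(c)] Let $r\in[a,a']$, $n_0\ge0$, and $D_{n+1}=M_nD_n+e_n$ with $|e_n|\le\beta e^{rn}$ for $n_0\le n<m$. If $P_mD_m=0$, then for $n_0\le n\le m$
\[
|P_nD_n|\le C\beta e^{rn},\qquad |D_n|\le C(\beta+|D_{n_0}|)e^{rn}.
\]
\end{enumerate}
\end{lemma}

A sequence given only for $n<m$ is always continued by $L$. Then $P_m=\Pi^+$, and
\begin{equation}\label{eq:product}
\Pi^+M_{m-1}\cdots M_n=Q_{m-1}\cdots Q_nP_n .
\end{equation}

Proof of Lemma~\ref{lm:objects}. Let $L_n=DS^1(x_n)$. Then $\Phi(n+1)=L_n\Phi(n)$ and $\|L_n-L\|\le Ce^{-\mu n}$. Put
\[
Y(t)=\Phi(t)\Bigl(x'+\int_0^t\Phi(s)^{-1}\sigma(x_s)\,dW(s)\Bigr),\qquad \xi_n=Y(n+1)-L_nY(n).
\]
The vector $\xi_n$ is independent of $Y(n)$, and its covariance tends to~\eqref{eq:kalman} with $t=1$. We fix $n_0$, for the rest of the paper, so large that $Y(n_0)$ is nondegenerate and $\|L_n-L\|\le\eta/3$ for $n\ge n_0$.

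Let $\bar P_n,\bar Q_n$ correspond to $(L_n)$. By (a) and (b), $\|\bar Q_n-L_+\|\le Ce^{-\mu n}$, so
\[
\|(\bar Q_i\cdots\bar Q_n)^{-1}\|\le Ce^{-\lambda'(i-n)}.
\]
If $\bar P_{n_0}\Phi(n_0)v=0$, then (c) gives $\Phi(n)v=O(e^{an})$. Otherwise $|\Phi(n)v|\ge ce^{\lambda'n}$. Thus $E_x^-=\ker\bar P_{n_0}\Phi(n_0)$, which has dimension $d-k$. The maps $\Xi_n=\bar P_n\Phi(n)|_V$ are isomorphisms from $V$ to $E^+$, and
\begin{equation}\label{eq:Xi}
\Xi_n=\bar Q_{n-1}\cdots\bar Q_{n_0}\Xi_{n_0},\qquad \Psi(n)=\Xi_n^{-1}\bar P_n .
\end{equation}
This gives the bound on $\Psi$. The vector $N$ is the sum of the nondegenerate vector $N'=\Psi(n_0)Y(n_0)$ and an independent Gaussian vector $N''$. Part 1 follows.

Since $\Psi(n)|_{E^+}=\Xi_n^{-1}$ and $\det\bar Q_n=e^\Lambda+O(e^{-\mu n})$, the claims about $J$ follow from~\eqref{eq:Xi}. Next,
\[
\Psi(n+1)L^{n+1}\Pi^0-\Psi(n)L^n\Pi^0=\Psi(n+1)(L-L_n)L^n\Pi^0=O(e^{-\mu n/2}),
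\]
so $\Theta$ exists. If $w\in E^0$ and $\Theta w=0$, we sum this identity from $n$ to $\infty$ and apply $\Xi_n$:
\[
L^nw=\sum_{i\ge n}(\bar Q_i\cdots\bar Q_n)^{-1}\bar P_{i+1}(L_i-L)L^iw=O(e^{(\lambda_k-\mu/2)n}).
\]
Hence $w=0$, and Part 2 is proved.

For Part 3, let $\rho_1$ be small and $|w|\le\rho_1$. For $n\le m$ put $y_n=S^{n-m}\psi(w)$. Let $\hat P_n,\hat Q_n$ correspond to $\hat M_n=DS^1(y_n)$, $n<m$. By~\eqref{eq:backward} and (b),
\[
\|\hat P_n-\Pi^+\|+\|\hat Q_n-L_+\|\le Ce^{-c(m-n)}.
\]
So $\varrho(w)=\prod_{n<m}(e^\Lambda/\det\hat Q_n)$ is a positive continuous function, independent of $m$, and
\begin{equation}\label{eq:rho}
\det(\hat Q_{m-1}\cdots\hat Q_n)=e^{\Lambda(m-n)}\varrho(w)^{-1}\bigl(1+O(e^{-c(m-n)})\bigr).
\end{equation}
By~\eqref{eq:product}, the derivative of $w\mapsto\Pi^+y_n$ is the inverse of $\hat Q_{m-1}\cdots\hat Q_n\hat P_nD\psi(\Pi^+y_n)$. Also $\Pi^+D\psi=I$. Hence the Jacobian of $\Pi^+S^{-t}\psi$, multiplied by $e^{\Lambda t}$, tends to $\varrho$ uniformly along integer $t$. The same holds for real $t$, because the Jacobian of $\Pi^+S^{-s}\psi$ at $0$ equals $e^{-\Lambda s}$. So $\nu=\varrho(w)\,dw$ in the chart $\psi$.

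Put $\rho_2=\rho_1/(2\|L\|+2\eta)$. By (E) and compactness there is $T^*$ such that
\begin{equation}\label{eq:Tstar}
\max_{0\le s\le T^*}\mathop{\rm dist}(S^s\psi(w),G)\ge1/T^*\qquad\mbox{if }\rho_2\le|w|\le\rho_1 .
\end{equation}
Consequently every $y\in\gamma$ with $T(y)>T^*$ has the form $\psi(w)$ with $|w|<\rho_2$. So $S^{-T^*}\gamma$ lies in the chart, and Part 3 follows. \hfill$\Box$

\medskip
The last paragraph also shows that $|S^{-s}y|\le Ce^{-\lambda's}$ uniformly on $\gamma\cup\Sigma$. We need a refinement, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:slow} Under {\rm(E)} there is $c>0$ such that, uniformly in $y\in\gamma\cup\Sigma$ and $0\le s\le t$,
\[
S^{-s}y=e^{(t-s)A}\Pi^0S^{-t}y+O(e^{-(\lambda_k+c)s}).
\]
\end{lemma}

\section{Orbits of the unperturbed system}\label{sec:shadow}
We assume (E) from now on. Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball. For small $\rho>0$, $n\ge n_0$, $z\in\R^d$ and $v\in V$, put
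\begin{align*}
F_n(z)&=L_nz+\chi(z/\rho)\bigl(S^1(x_n+z)-x_{n+1}-L_nz\bigr),\\
g(v)&=\Phi(n_0)v+\chi(v/\rho)\bigl(S^{n_0}(x+v)-x_{n_0}-\Phi(n_0)v\bigr).
\end{align*}
The derivatives $DF_n$ and $Dg$ are uniformly Lipschitz, and they differ from $L_n$ and $\Phi(n_0)|_V$ by $O(\rho)$. We fix $\rho$ so small that the following three properties hold.
\begin{itemize}
\item $\|DF_n-L\|\le2\eta/3$.
\item For every $n\ge0$, orbits starting within $\rho$ of $x_n$ stay uniformly away from $\partial G$ for $n_0$ units of time.
\item Let $m$ be large, let $M_n$, $n<m$, be averages of values of $DF_n$, and let $\tilde g$ be an average of values of $Dg$. Then $\|(P_{n_0}\tilde g)^{-1}\|\le C$.
\end{itemize}
The last property can be arranged by Lemma~\ref{lm:graph}(b), since $P_{n_0}\tilde g$ is then close to $\Xi_{n_0}$. Define
\[
Z_{n_0}(v)=g(v),\qquad Z_{n+1}(v)=F_n(Z_n(v)),\qquad \Gc_m(v)=\Pi^+Z_m(v).
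\]

\begin{lemma}\label{lm:shadow} For large $m$, $\Gc_m:V\to E^+$ is a $C^1$ diffeomorphism. Let $r\in[a,a']$, and let $(U_n)_{n_0\le n\le m}$ satisfy $|U_{n_0}|\le\beta$ and $|U_{n+1}-F_n(U_n)|\le\beta e^{rn}$. Then $v=\Gc_m^{-1}(\Pi^+U_m)$ satisfies
\[
|v|\le C\beta,\qquad |U_n-Z_n(v)|\le C\beta e^{rn},
\]
with $C$ independent of $m$.
\end{lemma}

Proof. The mean value formula and~\eqref{eq:product} give
\[
\Gc_m(v)-\Gc_m(v')=Q_{m-1}\cdots Q_{n_0}P_{n_0}\tilde g\,(v-v')
\]
with averaged derivatives. So $|\Gc_m(v)-\Gc_m(v')|\ge c|v-v'|$. Thus $\Gc_m$ is an injective local diffeomorphism with closed image, hence onto.

The difference $D_n=U_n-Z_n(v)$ satisfies the assumptions of Lemma~\ref{lm:graph}(c), again with averaged derivatives. Therefore $|P_{n_0}(U_{n_0}-g(v))|\le C\beta$. Writing $g(v)=\tilde gv$, we get $|v|\le C\beta$, hence $|D_{n_0}|\le C\beta$. Now apply the second bound in (c). \hfill$\Box$

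\begin{lemma}\label{lm:compare} If $\rho_1$ is small enough, the following holds uniformly for large $m$ and $|w|\le\rho_1$, with $v=\Gc_m^{-1}(w)$ and $y_n=S^{n-m}\psi(w)$.
\begin{enumerate}
\item[\rm(a)] For $n_0\le n\le m$ we have $|v|,|Z_n(v)|\le\rho/2$ and $|Z_n(v)-y_n|\le Ce^{-cm}$. In particular $Z_n(v)=S^n(x+v)-x_n$.
\item[\rm(b)] $|v-\Theta y_0|\le Ce^{-(\lambda_k+c)m}$.
\item[\rm(c)] $|\det D\Gc_m^{-1}(w)|=Je^{-\Lambda m}\varrho(w)(1+O(e^{-cm}))$.
\end{enumerate}
\end{lemma}

Proof. For small $\rho_1$ we have $|y_n|\le\rho/4$. Since $S^1\in C^2$ and $S^10=0$,
\[
|F_n(y_n)-y_{n+1}|=|S^1(x_n+y_n)-S^1x_n-S^1y_n|\le C|x_n||y_n|\le Ce^{-\lambda'm}e^{a'n}.
\]
Write $Z_n=Z_n(v)$. Lemma~\ref{lm:shadow} with $r=a'$ gives
\[
|v|\le Ce^{-\lambda'm},\qquad |Z_n-y_n|\le Ce^{a'n-\lambda'm},\qquad |Z_n|\le Ce^{-\lambda'(m-n)}.
\]
This proves (a).

Let $j=\lfloor m/2\rfloor$. We have $\Psi(n_0)Z_{n_0}=v+O(|v|^2)$ and
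\[
\Psi(n+1)Z_{n+1}-\Psi(n)Z_n=O(e^{-\lambda'n}|Z_n|^2).
\]
Together with Lemmas~\ref{lm:slow} and~\ref{lm:objects}, this yields
\begin{align*}
v-\Psi(j)Z_j&=O(e^{-3\lambda'm/2}),\\
\Psi(j)(Z_j-y_j)&=O(e^{-\lambda'm-(\lambda'-a')m/2}),\\
\Psi(j)(y_j-L^j\Pi^0y_0)&=O(e^{-(\lambda'+\lambda_k+c)m/2}),\\
\Psi(j)L^j\Pi^0y_0-\Theta y_0&=O(e^{-\lambda'm-cm/2}).
\end{align*}
Here $c$ does not depend on $\lambda'$. Adding up and taking $\lambda'$ close to $\lambda_k$, we obtain (b).

Let $P_n,Q_n$ correspond to $M_n=DS^1(x_n+Z_n)$, $n<m$. Then
\[
D\Gc_m(v)=Q_{m-1}\cdots Q_{n_0}P_{n_0}Dg(v).
\]
For $n<m$ we have $\|M_n-L_n\|\le Ce^{-c(m-n)}$ and $\|M_n-\hat M_n\|\le Ce^{-cn}$. By Lemma~\ref{lm:graph}(b), up to errors $O(e^{-cm})$ we may replace $P_{n_0}Dg(v)$ by $\Xi_{n_0}$, $Q_n$ by $\bar Q_n$ for $n<j$, and $Q_n$ by $\hat Q_n$ for $n\ge j$. Hence
\[
|\det D\Gc_m(v)|=\det(\hat Q_{m-1}\cdots\hat Q_j)\,|\det\Xi_j|\,(1+O(e^{-cm})).
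\]
Now (c) follows from~\eqref{eq:rho} and the definition of $J$. \hfill$\Box$

\medskip
We fix this $\rho_1$, together with the corresponding $\rho_2$ and $T^*$ in~\eqref{eq:Tstar}.

\section{The effect of the noise}\label{sec:noise}
We use the differentiability of stochastic flows in the following form. It is obtained from~\cite[Section 4.6]{Kunita} by treating the parameters as extra coordinates. The moment bound comes from Kolmogorov's criterion.

\begin{lemma}\label{lm:flow} Let $h$ be a bounded deterministic matrix function on a bounded time interval. The solution of
\begin{equation}\label{eq:param}
dX=b(X)\,dt+\sigma(X)(\eps\,dW+h(t)u\,dt)
\end{equation}
with initial value $y$ has a version that is $C^1$ in $(y,\eps,u)$, and the derivatives solve the equations in variations. The supremum over time of its $C^{1,1/2}$ norm on a fixed ball of parameters has finite moments of all orders.
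\end{lemma}

The relative error in Theorem~\ref{th:main} comes from the next lemma, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:gauss} Let $K$ be a continuous deterministic operator function on $[0,s_0]$, and let $N'=\mbox{\rm const}+\int_0^{s_0}K\,dW$ be a vector in a Euclidean space $V$ with invertible covariance $C'$. Put $h=K^\top (C')^{-1}\ONE_{[0,s_0]}$. Let $N=N'+N''$, where $N''$ is Gaussian, possibly degenerate, and independent of $N'$.

Let $\zeta_\eps:V\to V$ be random $C^1$ maps such that $\zeta_\eps(0)$ is a functional of $W$ and, for each $z$, $\zeta_\eps(z)$ is a.s.\ the same functional of $W+\int_0^\cdot h(s)z\,ds$. Suppose that for some $\delta,\kappa>0$, with probability $1-O(\eps^\infty)$,
\begin{equation}\label{eq:zeta}
|\zeta_\eps(z)-N-z|\le\eps^{2\delta},\quad |\det D\zeta_\eps(z)-1|\le\eps^\kappa\quad\mbox{for all }|z|\le4\eps^{-\delta}.
\end{equation}
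Then, uniformly in Borel sets $B$,
\[
\Pp\{\zeta_\eps(0)\in B\}=(1+O(\eps^\kappa+\eps^\delta))\Pp\{N\in B\}+O(\eps^\infty).
\]
\end{lemma}

\medskip
{\it Construction of $N_\eps$.} Take $s_0=n_0$ and $K(s)=\Psi(s)\sigma(x_s)$, so that $N'=\Psi(n_0)Y(n_0)$. Let $\phi(\eps,u)$ be the value at time $n_0$ of the solution of~\eqref{eq:param} started from $x+\eps x'$ at time $0$. For $n\ge n_0$, let $\phi_n(y,\eps)$ be the value at time $n+1$ of the solution started from $y$ at time $n$. The equations in variations give
\begin{equation}\label{eq:variations}
\partial_\eps\phi(0,0)=Y(n_0),\qquad \Psi(n_0)\,\partial_u\phi(0,0)=I,\qquad \partial_\eps\phi_n(x_n,0)=\xi_n .
\end{equation}

Let $R_0$ and $R_n$, $n\ge n_0$, be the suprema from Lemma~\ref{lm:flow} for these time intervals and a large ball of parameters. The $R_n$ with $n\ge n_0$ are identically distributed. Therefore
\[
R=R_0+\sup_{n\ge n_0}\frac{R_n}{n}+\sup_{n\ge n_0}e^{a'n}|N-\Psi(n)Y(n)|
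\]
has finite moments of all orders.

Choose $c_0\in(0,\alpha)$ with $c_0\ln(\|L\|+\eta)\le1/20$, and set
\[
m=\lceil\alpha\ell\rceil,\qquad j=\lfloor c_0\ell\rfloor,\qquad \delta=\tfrac15\min\bigl(\tfrac1{10},\ c_0(a'-a),\ 1-a\alpha\bigr).
\]
Let $\Omega_\eps=\{R\le\eps^{-\delta/2}\}$. These events increase as $\eps$ decreases, and $\Pp(\Omega_\eps)=1-O(\eps^\infty)$. For small $\eps$, on $\Omega_\eps$ we have $R_n\le\eps^{-\delta}$ for all $n\le2m$. Define
\[
F_n^\eps(z)=F_n(z)+\chi(z/\rho)\bigl(\phi_n(x_n+z,\eps)-S^1(x_n+z)\bigr),
\]
and, for $z\in V$,
\[
U_{n_0}=\phi(\eps,\eps z)-x_{n_0},\qquad U_{n+1}=F_n^\eps(U_n),\qquad \zeta_\eps(z)=\eps^{-1}\Gc_m^{-1}(\Pi^+U_m).
\]
We set $N_\eps=\zeta_\eps(0)$. The shift of $W$ in Lemma~\ref{lm:gauss} turns $\phi(\eps,0)$ into $\phi(\eps,\eps z)$ and does not affect the maps $\phi_n$. So $\zeta_\eps$ has the structure required there.

\begin{lemma}\label{lm:zeta} For small $\eps$, the bounds~\eqref{eq:zeta} hold on $\Omega_\eps$. Moreover, on $\Omega_\eps$, for $|z|\le4\eps^{-\delta}$ and $Z_n=Z_n(\eps\zeta_\eps(z))$,
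\begin{equation}\label{eq:close}
|U_n-Z_n|\le C\eps^{3\delta}\quad(n\le m),\qquad |U_n|+|Z_n|\le\eps^{9/10}\quad(n\le j).
\end{equation}
\end{lemma}

Proof. On $\Omega_\eps$ we have
\[
|U_{n_0}|\le C\eps^{1-2\delta},\qquad |F_n^\eps-F_n|\le C\eps^{1-\delta},\qquad \|DF_n^\eps-DF_n\|\le C\eps^{1/2-\delta}.
\]
Lemma~\ref{lm:shadow} with $r=a$ gives
\begin{equation}\label{eq:UZ}
|\zeta_\eps(z)|\le C\eps^{-2\delta},\qquad |U_n-Z_n|\le C\eps^{1-2\delta}e^{an}.
\end{equation}
This implies the first bound in~\eqref{eq:close}. The second holds because $|U_n|+|Z_n|\le C\eps^{1-2\delta}(\|L\|+\eta)^n$ and $\delta\le1/50$.

By Taylor's formula and~\eqref{eq:variations}, for $n<j$, up to errors $O(\eps^{5/4})$,
\begin{align*}
\Psi(n_0)U_{n_0}&=\eps(N'+z), & U_{n+1}&=L_nU_n+\eps\xi_n,\\
\Psi(n_0)Z_{n_0}&=\eps\zeta_\eps(z), & Z_{n+1}&=L_nZ_n .
\end{align*}
Apply $\Psi(n+1)$ to the recursions and sum over $n$. Since $\sum_n\|\Psi(n)\|<\infty$,
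\[
\Psi(j)(U_j-Z_j)=\eps\bigl(\Psi(j)Y(j)+z-\zeta_\eps(z)\bigr)+O(\eps^{5/4}).
\]
By~\eqref{eq:UZ} the left side is $O(\eps^{1-2\delta}e^{-(a'-a)j})$. Also $|N-\Psi(j)Y(j)|\le\eps^{-\delta}e^{-a'j}$. Hence $|\zeta_\eps(z)-N-z|\le C\eps^{3\delta}$.

It remains to estimate the determinant. Let $P_n,Q_n$ correspond to $M_n=DF_n^\eps(U_n)$, and $P_n',Q_n'$ to $M_n'=DF_n(Z_n)$, $n<m$. Differentiating $\Pi^+U_m=\Gc_m(\eps\zeta_\eps(z))$ in $z$ and using~\eqref{eq:product}, we get
\[
Q_{m-1}\cdots Q_{n_0}\,P_{n_0}\partial_u\phi(\eps,\eps z)=Q'_{m-1}\cdots Q'_{n_0}\,P'_{n_0}Dg(\eps\zeta_\eps(z))\,D\zeta_\eps(z).
\]
By~\eqref{eq:close}, $\|M_n-M_n'\|\le C\eps^{3\delta}$. So the determinants of the two products of $Q$'s have ratio $1+O(m\eps^{3\delta})$. For $n\le j$, both $M_n$ and $M'_n$ are within $\eps^{1/3}$ of $L_n$. So $P_{n_0}$ and $P_{n_0}'$ are within $C(\eps^{1/3}+\theta^j)$ of $\bar P_{n_0}$. By~\eqref{eq:Xi} and~\eqref{eq:variations}, both $P_{n_0}\partial_u\phi(\eps,\eps z)$ and $P'_{n_0}Dg(\eps\zeta_\eps(z))$ equal $\Xi_{n_0}+O(\eps^\kappa)$. Thus $\det D\zeta_\eps(z)=1+O(\eps^\kappa)$. \hfill$\Box$

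\medskip
We now return to the diffusion without cutoff. Put
\[
v=\eps N_\eps,\qquad w_n=\Gc_n(v),\qquad n^*=\inf\{n\ge n_0:|w_n|>\rho_2\}.
\]

\begin{lemma}\label{lm:track} For small $\eps$, the following holds on $\Omega_\eps$. If $j\le n\le m$ and $|w_n|\le\rho_1$, then $\tau_\eps>n$ and
\begin{equation}\label{eq:track}
\sup_{t\le n+T^*+5}|X_\eps(t)-S^t(x+v)|+\sup_{0\le s\le T^*+5}|X_\eps(n+s)-S^s\psi(w_n)|\le\eps^\kappa .
\end{equation}
Moreover, $n^*>j$. If $n^*\le m$, then $|w_{n^*}|\le\rho_1$ and $\tau_\eps\le n^*+T^*$.
\end{lemma}

Proof. Take $z=0$. By Lemma~\ref{lm:compare}(a) at time $n$, for $n_0\le i\le n$ we have $Z_i=S^i(x+v)-x_i$ and $|Z_i|\le\rho/2$. By~\eqref{eq:close}, $|U_i|\le\rho$. So the cutoff is inactive, and $U_i=X_\eps(i)-x_i$. On $\Omega_\eps$, over $[0,n_0]$ and over each later unit interval up to time $2m$, the diffusion deviates by $O(\eps^{1-\delta})$ from the orbit of its position at the start of the interval. This gives $\tau_\eps>n$ and the bound on the first supremum. The second bound follows since $|S^n(x+v)-\psi(w_n)|\le Ce^{-cn}$.

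The inequality $n^*>j$ follows from~\eqref{eq:close}. If $n^*\le m$, Lemma~\ref{lm:compare}(a) at time $n^*-1$ gives $|Z_{n^*-1}|\le2\rho_2$, so $|w_{n^*}|\le\rho_1$. Now apply~\eqref{eq:track} and~\eqref{eq:Tstar} with $n=n^*$. \hfill$\Box$

\section{Proofs of the main results}\label{sec:proofs}
Proof of Theorem~\ref{th:main}. Let $\eps_0$ be the minimum of $R^{-2/\delta}$ and a small constant. Part 2 and the bound on $N_\eps-N$ follow from Lemmas~\ref{lm:gauss} and~\ref{lm:zeta}. The remaining bound is Lemma~\ref{lm:track} with $n=\min(n^*,m)$. \hfill$\Box$

\medskip
Under (T), transversality and the compactness of $\{|w|\le\rho_1\}$ give the following standard fact.
\begin{itemize}
\item[$(*)$] Let $\beta$ be small and $|w|\le\rho_1$. Suppose that a continuous path is $\beta$-close to $S^s\psi(w)$ on $[0,T^*+5]$, and that the path or the orbit hits $\partial G$ by time $T^*+4$. Then their hitting times and their hitting points differ by $O(\beta)$, uniformly in $w$.
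\end{itemize}

Proof of Theorem~\ref{th:typical}. Choose $\alpha>1/\lambda_1$ with $\alpha\lambda_{k+1}<1$, and work on $\Omega_\eps$. Let $n=\min(n^*,m)$ and $y_i=S^{i-n}\psi(w_n)$. By Lemma~\ref{lm:compare}(b),
\begin{equation}\label{eq:vTheta}
v=\Theta y_0+O(e^{-(\lambda_1+c)n}),\qquad |y_0|\le Ce^{-\lambda'n}.
\end{equation}
For any $\lambda''>\lambda_1$, a product of $n$ matrices $L+O(\beta_i)$ with $\sum\beta_i\le C$ has norm at most $Ce^{\lambda''n}$. Since $y_{i+1}=(L+O(|y_i|))y_i$, we get $|y_0|\ge ce^{-\lambda''n}|w_n|$. As $\Theta$ is injective on $E^+$, it follows that
\begin{equation}\label{eq:lower}
|v|\ge ce^{-\lambda''n^*}\qquad\mbox{if }n^*\le m .
\end{equation}
Since $|v|\le\eps(|N|+1)$ and $\tau_\eps>n$, the last claim of the theorem follows.

Almost surely $N\ne0$ and $\Omega_\eps$ holds for all small $\eps$, so $|v|$ is of exact order $\eps$. Then~\eqref{eq:vTheta} gives $n=n^*<m$, and together with~\eqref{eq:lower} it gives $n/\ell\to1/\lambda_1$. Therefore $\Pi^+y_0=\eps\Nc+O(\eps^{1+\kappa})$, and so $y_0=\psi(\eps\Nc)+O(\eps^{1+\kappa})$.

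The differences $d_i=S^i\psi(\eps\Nc)-y_i$ satisfy $d_{i+1}=(L+O(|y_i|+|d_i|))d_i$. Take $\lambda''$ close to $\lambda_1$. By induction on $i\le n$,
\[
|d_i|\le Ce^{\lambda''i}\eps^{1+\kappa}\le\eps^{\kappa/2}.
\]
So neither $X_\eps$ nor the orbit of $\psi(\eps\Nc)$ hits $\partial G$ before time $n$, and afterwards both follow $S^s\psi(w_n)$ with an error $O(\eps^\kappa)$. It remains to apply $(*)$. \hfill$\Box$

\medskip
Proof of Theorem~\ref{th:joint}. Choose $\alpha'>\alpha$ with $\alpha'\lambda_{k+1}<1$, and use Section~\ref{sec:noise} with $\alpha'$ in place of $\alpha$. From now on $\delta$ denotes the small number in the statement of Theorem~\ref{th:joint}. The exponent $\kappa_1>0$ below does not depend on it.

Let $(\lambda_k^{-1}-\delta)\ell\le t\le\alpha'\ell$ and $n=\lfloor t-T^*\rfloor-1$. Then $\eps^{-1}e^{-(\lambda_k+c)n}$ is bounded by a fixed positive power of $\eps$. The density $\varphi$ is bounded and Lipschitz. So Theorem~\ref{th:main}(2) and Lemma~\ref{lm:compare}(b,c) give, for Borel sets $B\subset\{|w|\le\rho_2\}$,
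\begin{equation}\label{eq:wlaw}
\Pp\{w_n\in B\}=J\eps^{-k}e^{-\Lambda n}\int_B\Bigl[\varphi\bigl(\eps^{-1}\Theta S^{-n}\psi(w)\bigr)+O(\eps^{\kappa_1})\Bigr]\varrho(w)\,dw+O(\eps^\infty).
\end{equation}
On $\Omega_\eps$, if $|w_n|>\rho_2$, then $\tau_\eps\le n+T^*\le t-1$ by Lemma~\ref{lm:track}. Hence
\begin{equation}\label{eq:upper}
\Pp\{\tau_\eps>t\}\le\Pp\{|w_n|\le\rho_2\}+O(\eps^\infty)\le C\eps^{-k}e^{-\Lambda t}.
\end{equation}

On $\{|w_n|\le\rho_2\}$ put $\tau'=n+T(\psi(w_n))$ and $H'=H(\psi(w_n))$. By Lemma~\ref{lm:track} and $(*)$, on $\Omega_\eps$ the pairs $(\tau_\eps,H_\eps)$ and $(\tau',H')$ differ by $O(\eps^{\kappa_1})$ whenever $\min(\tau_\eps,\tau')\le t+2$.

Every point $S^{n-s}q$ with $s>t-1$ and $q\in\Sigma$ has the form $\psi(w)$ with $|w|<\rho_2$, because $s-n>T^*$. So~\eqref{eq:polar} and~\eqref{eq:wlaw} show that on $(t-1,t+2]\times\Sigma$, up to a signed measure of total variation $O(\eps^\infty)$, the law of $(\tau',H')$ is
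\[
\bigl(p_\eps(s,q)+O(\eps^{\kappa_1-k}e^{-\Lambda t})\bigr)\,ds\,\hat\nu(dq).
\]
This density is $O(\eps^{-k}e^{-\Lambda t})$, so moving the endpoints of a time interval by $O(\eps^{\kappa_1})$ produces an error of the same order as the one displayed. Since $f$ is Lipschitz,
\[
\E f(H_\eps)\ONE_{\{t<\tau_\eps\le t+1\}}=\int_t^{t+1}\!\!\int_\Sigma fp_\eps\,d\hat\nu\,ds+O(\eps^{\kappa_1-k}e^{-\Lambda t}).
\]

Now let $t\le\alpha\ell$. Sum this relation over $t,t+1,\dots$ up to $\alpha'\ell$, and bound the remainder by~\eqref{eq:upper}. We may assume $\kappa_1\le\Lambda(\alpha'-\alpha)$, and we obtain
\begin{equation}\label{eq:additive}
\E f(H_\eps)\ONE_{\{\tau_\eps>t\}}=\int_t^\infty\!\!\int_\Sigma fp_\eps\,d\hat\nu\,ds+O(\eps^{\kappa_1-k}e^{-\Lambda t}).
\end{equation}
For $s\ge\ell/(\lambda_k-\delta)$ we have $|S^{-s}q|\le C\eps$, so $p_\eps(s,q)\ge c\eps^{-k}e^{-\Lambda s}$. Hence
\[
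\int_t^\infty\!\!\int_\Sigma p_\eps\,d\hat\nu\,ds\ge c\,\eps^{C_0\delta-k}e^{-\Lambda t},
\]
with $C_0$ independent of $\delta$. It suffices to take $\delta<\kappa_1/(2C_0)$. \hfill$\Box$

\medskip
Proof of Corollary~\ref{cor:mikami}. Let $\alpha\lambda_{k+1}<1<\alpha\lambda_k$, so that $\beta(\alpha)=\alpha\Lambda-k$. Then $\eps^{-1}S^{-s}q=O(\eps^\kappa)$ for $s\ge\alpha\ell$, and the second claim follows from Theorem~\ref{th:joint}.

Relations~\eqref{eq:wlaw} and~\eqref{eq:upper} do not use (T). Take $t=\alpha\ell$ in them. If $\rho_3$ is a small constant, then Lemma~\ref{lm:track} shows that on $\Omega_\eps$ the inequality $|w_n|\le\rho_3$ implies $\tau_\eps>t$. So under (E) alone
\[
c\eps^{\beta(\alpha)}\le\Pp\{\tau_\eps>\alpha\ell\}\le C\eps^{\beta(\alpha)}.
\]
This proves~\eqref{eq:mikami} for all but finitely many $\alpha>1/\lambda_1$. The remaining values follow from monotonicity in $\alpha$ and continuity of $\beta$. \hfill$\Box$

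\medskip
Proof of Corollary~\ref{cor:location}. By Lemma~\ref{lm:slow}, $e^{\lambda_ks}\Pi^0S^{-s}q$ converges uniformly on the compact set $\Sigma$ to a continuous function $\omega(q)\in E^0$, and
\[
S^{-s}q=e^{-\lambda_ks}\omega(q)+O(e^{-(\lambda_k+c)s}).
\]
If $\omega(q)=0$, this decay rate implies $q\in\Sigma'$. Since $\Theta$ is injective on $E^0$, the function $\vartheta=\Theta\omega$ is nonzero off $\Sigma'$, and it is bounded away from $0$ on $\Sigma\cap\{f\ne0\}$.

Let $t=(\lambda_k^{-1}-\delta)\ell$ with small $\delta$. Apply Lemma~\ref{lm:track} and $(*)$ with the index $k'$ and $\alpha=\lambda_k^{-1}-\delta$. They show that, outside an event of probability $O(\eps^\infty)$, the inequality $\tau_\eps\le t$ forces $H_\eps$ to be close to $\Sigma'$, so that $f(H_\eps)=0$.

Thus $\E f(H_\eps)$ is given by the right side of~\eqref{eq:additive}. We may replace $\Theta S^{-s}q$ there by $e^{-\lambda_ks}\vartheta(q)$, with a total error $O(\eps^{\Lambda/\lambda_k-k+\kappa})$ if $\delta$ is small. The substitution $r=\eps^{-1}e^{-\lambda_ks}$ gives the stated integral restricted to $r<\eps^{-\lambda_k\delta}$. The rest of that integral is $O(\eps^\infty)$. \hfill$\Box$

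\section{Long times}\label{sec:long}
In this section we prove Theorem~\ref{th:long}. Let $\Pc_t$ be the semigroup of the diffusion killed on $\partial G$, acting on bounded Borel functions on $\mathop{\rm int}G$. We write $z^\pm=\Pi^\pm z$. The next lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lm:weight} There are constants $T_1,r_*>0$ and $M>k$, and functions $\Vc=\Vc_\eps$ on $G$, such that for small $\eps$, with $B_\eps=\{|y|\le r_*\eps\}$:
\begin{enumerate}
\item[\rm(a)] $c\eps^M\le\Vc\le C\eps^{-M}$, $\ \Vc(\eps z)\le C(1+|z|)^M$, and $\Vc\ge c$ on $B_\eps$.
\item[\rm(b)] $\Vc(\eps z)\le C(1+|z^-|)^M(1+|z^+|)^{-M}$ for $|z|\le\eps^{-1/2}$.
\item[\rm(c)] $e^{\Lambda T_1}\Pc_{T_1}\Vc\le\Vc/2$ outside $B_\eps$.
\end{enumerate}
\end{lemma}

We use the norm $\|f\|=\sup|f|/\Vc$ and put $\Qc=e^{\Lambda T_1}\Pc_{T_1}$. Part (c) says that $\|\ONE_{B_\eps^c}\Qc\|\le1/2$.

\medskip
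{\it Step 1: comparison with the linear diffusion.} Let
\[
\tilde Y_y(t)=e^{tA}y+\int_0^te^{(t-s)A}\sigma(0)\,dW(s),\qquad |y|\le r_*,\quad t\ge T_1 .
\]
Fix $t$, and start $X_\eps$ at $\eps y$. Apply Lemma~\ref{lm:gauss} with $V=\R^d$, $N'=\tilde Y_y(t)$, $N''=0$ and $\delta=1/50$. Take for $\eps\zeta_\eps(z)$ the solution of~\eqref{eq:param} at time $t$ with $u=\eps z$. Then~\eqref{eq:zeta} follows from Lemma~\ref{lm:flow} and Taylor's formula. So $X_\eps(t)/\eps$ converges to $\tilde Y_y(t)$ in total variation, uniformly in $y$.

All moments of $X_\eps(t)/\eps$ are bounded, and $\Pp\{\tau_\eps\le t\}\to0$. Put $\tilde f(z)=f(\eps z)\ONE_{\{|z|\le\eps^{-1/2}\}}$. By Lemma~\ref{lm:weight}(a),
\[
\lim_{\eps\to0}\ \sup_{\|f\|\le1,\ |y|\le r_*}\bigl|\Pc_tf(\eps y)-\E\tilde f(\tilde Y_y(t))\bigr|=0 .
\]

As $t\to\infty$, the Gaussian vector $(e^{-tA}\tilde Y^+_y(t),\tilde Y_y^-(t))$ has mean tending to $(y^+,0)$. Its covariance tends to a block diagonal matrix, which is nondegenerate by~\eqref{eq:kalman}. Let $\varphi_\pm$ be the centered Gaussian densities on $E^\pm$ given by the two blocks. The density of $\tilde Y_y(t)$ with respect to $dz^+dz^-$, multiplied by $e^{\Lambda t}$, then tends to $\varphi_+(y^+)\varphi_-(z^-)$. It is bounded by $Ce^{-c|z^-|^2}$. Define
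\[
u_0(\eps y)=\varphi_+(y^+)\ONE_{\{|y|\le r_*\}},\qquad \pi(f)=\int\tilde f(z)\varphi_-(z^-)\,dz^+dz^- ,
\]
and let $u_0\otimes\pi$ be the operator $f\mapsto\pi(f)u_0$. Since $M>k$, Lemma~\ref{lm:weight}(b) gives $\|\pi\|\le C$ and allows us to use dominated convergence. We conclude that the numbers
\[
\limsup_{\eps\to0}\|\ONE_{B_\eps}\Qc^n-u_0\otimes\pi\|,\qquad n\ge1,
\]
are finite and tend to $0$ as $n\to\infty$.

\medskip
{\it Step 2: the spectral gap.} We have
\[
\Qc^n=(\ONE_{B_\eps^c}\Qc)^n+\sum_{i=0}^{n-1}(\ONE_{B_\eps^c}\Qc)^i\,\ONE_{B_\eps}\Qc^{n-i}.
\]
Let $u=\sum_{i\ge0}(\ONE_{B_\eps^c}\Qc)^iu_0$. Then $\|u\|\le C$ and $\pi(u)\ge c_1:=\pi(u_0)$, where $c_1\in(0,1)$ does not depend on $\eps$. By Step 1,
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\|\Qc^n-u\otimes\pi\|=0 .
\]
The resolvent of $u\otimes\pi$ at a complex number $z$ equals $z^{-1}\bigl(I+(u\otimes\pi)/(z-\pi(u))\bigr)$. It is uniformly bounded outside the discs $|z|<c_1/4$ and $|z-\pi(u)|<c_1/2$.

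Fix a large $n$ and put $t_0=nT_1$. For small $\eps$, the Neumann series shows that the resolvent of $\Qc^n$ is also uniformly bounded outside these discs. The Riesz projection $\Ec$ for the second disc is close to that of $u\otimes\pi$, so it has rank one. The corresponding eigenvalue $z_\eps$ is real by conjugation symmetry, $z_\eps\ge c_1/2$, and
\[
\|\Qc^{ni}-z_\eps^i\Ec\|\le C(c_1/4)^i,\qquad i\ge1 .
\]

In particular $\Ec$ is a nonzero positive operator, so $\Ec1\ge0$ and $\Ec1\not\equiv0$. It commutes with $\Pc_s$, so $\Pc_s\Ec$ is a scalar multiple of $\Ec$. This scalar is multiplicative in $s$, and it is nonincreasing because $\Pc_s1$ is. Hence $\Pc_s\Ec=e^{-\Lambda_\eps s}\Ec$, where $e^{(\Lambda-\Lambda_\eps)t_0}=z_\eps$.

Write $t=it_0+s$ with $0\le s<t_0$, and pass to the supremum norm using Lemma~\ref{lm:weight}(a). With $C_\eps=(\Ec1)(x+\eps x')$, we obtain, uniformly in $t\ge t_0$,
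\begin{equation}\label{eq:gap}
e^{\Lambda t}\,\Pp\{\tau_\eps>t\}=C_\eps e^{(\Lambda-\Lambda_\eps)t}+O\bigl(\eps^{-2M}2^{-t/t_0}\bigr)\min\bigl(1,e^{(\Lambda-\Lambda_\eps)t}\bigr).
\end{equation}

\medskip
{\it Step 3: matching.} Choose $\alpha_1>\alpha$ so large that $\eps^{-2M}2^{-t/t_0}\le1$ for $t\ge\alpha_1\ell$. Since $\lambda_{k+1}<0$, Theorem~\ref{th:joint} applies on $[\alpha\ell,2\alpha_1\ell]$. It gives there
\[
e^{\Lambda t}\,\Pp\{\tau_\eps>t\}=(1+O(\eps^\kappa))J\varphi(0)\nu(\gamma)\eps^{-k}.
\]
Comparing this with~\eqref{eq:gap} at $t=\alpha_1\ell$ and $t=2\alpha_1\ell$, we find
\[
(\Lambda_\eps-\Lambda)\ell=O(\eps^\kappa),\qquad C_\eps=(1+O(\eps^\kappa))J\varphi(0)\nu(\gamma)\eps^{-k}.
\]
The theorem now follows from Theorem~\ref{th:joint} for $t\le\alpha_1\ell$ and from~\eqref{eq:gap} for larger $t$. \hfill$\Box$

\section{Auxiliary lemmas}\label{sec:aux}
Proof of Lemma~\ref{lm:graph}. Let $M^{+-}$ be the block of $M$ mapping $E^-$ to $E^+$, and similarly for the other blocks. We look for $P_n=\Pi^++\Gamma_n\Pi^-$ with $\Gamma_n:E^-\to E^+$. The equation $P_{n+1}M_n=Q_nP_n$ reads
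\[
Q_n=M_n^{++}+\Gamma_{n+1}M_n^{-+},\qquad \Gamma_n=Q_n^{-1}(M_n^{+-}+\Gamma_{n+1}M_n^{--}).
\]
For $M_n=L$, the map $\Gamma_{n+1}\mapsto\Gamma_n=L_+^{-1}\Gamma_{n+1}L_-$ has norm less than $\theta$. So for small $\eta$ this map sends the unit ball into itself, is a $\theta$-contraction there, and is Lipschitz in $M_n$. For small $\eta$ and $\Gamma_n,\Gamma_{n+1}$ in the unit ball, we also have $\|Q_n^{-1}\|\le\theta e^{-a'}$ and $\|M_n^{--}-M_n^{-+}\Gamma_n\|\le\theta e^a$. Hence there is a unique solution with all $\|\Gamma_n\|\le1$, and it satisfies (a) and (b).

For (c), use the identities
\begin{align*}
P_nD_n&=Q_n^{-1}(P_{n+1}D_{n+1}-P_{n+1}e_n),\\
\Pi^-D_{n+1}&=(M_n^{--}-M_n^{-+}\Gamma_n)\Pi^-D_n+M_n^{-+}P_nD_n+\Pi^-e_n .
\end{align*}
Iterate the first one backward from $m$, and then the second one forward from $n_0$. Both resulting sums are dominated by geometric series with ratio $\theta$. Finally, $\Pi^+D_n=P_nD_n-\Gamma_n\Pi^-D_n$. \hfill$\Box$

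\medskip
Proof of Lemma~\ref{lm:slow}. The function $y(s)=S^{-s}y$ satisfies $\dot y=-Ay+O(e^{-2\lambda's})$. Take $\lambda'$ with $2\lambda'>\lambda_k$. Variation of constants on $[s,t]$ gives
\[
\Pi^0y(s)=e^{(t-s)A}\Pi^0y(t)+O(e^{-2\lambda's}).
\]
Variation of constants on $[s,\infty)$ gives $\Pi^-y(s)=O(e^{-2\lambda's})$. On the range of $\Pi^+-\Pi^0$, all eigenvalues have real parts greater than $\lambda_k$. So variation of constants on $[0,s]$ gives $(\Pi^+-\Pi^0)y(s)=O(e^{-(\lambda_k+c)s})$. \hfill$\Box$

\medskip
Proof of Lemma~\ref{lm:gauss}. Let $\varphi'$ be the density of $N'$, and let $\bar h(t)=\int_0^th(s)\,ds$. The Gaussian process $W-\bar hN'$ is uncorrelated with $N'$, hence independent of it. So for bounded Borel $F$,
\[
\E F(W)=\E\int_VF(W-\bar hN'+\bar hy)\varphi'(y)\,dy=\E\int_VF(W+\bar hz)\varphi'(N'+z)\,dz .
\]
Therefore
\begin{align*}
\Pp\{\zeta_\eps(0)\in B\}&=\E\int_V\ONE_B(\zeta_\eps(z))\varphi'(N'+z)\,dz,\\
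\Pp\{N\in B\}&=\E\int_V\ONE_B(y)\varphi'(y-N'')\,dy .
\end{align*}
Both inner integrals are at most $1$. So it suffices to compare them when~\eqref{eq:zeta} holds and $|N'|\le\eps^{-\delta}$.

Let $|y-N|<3\eps^{-\delta}$. On the ball $|z|<4\eps^{-\delta}$, the map $\zeta_\eps$ is close to the translation by $N$, so its degree at $y$ equals $1$. Its Jacobian is positive, so $y$ has exactly one preimage in that ball. The set $D$ of all these preimages contains $\{|z|\le2\eps^{-\delta}\}$. Thus restricting the first integral to $D$ and the second to $\{|y-N|<3\eps^{-\delta}\}$ changes each of them by $O(\eps^\infty)$.

On $D$, the points $N'+z$ and $\zeta_\eps(z)-N''$ are $O(\eps^{-\delta})$ and differ by at most $\eps^{2\delta}$. So the ratio of the values of $\varphi'$ at these points is $1+O(\eps^\delta)$. The change of variables $y=\zeta_\eps(z)$ finishes the proof. \hfill$\Box$

\medskip
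Proof of Lemma~\ref{lm:weight}. Let $G_r$ be the closed $r$-neighborhood of $G$. For small $r$, the only complete orbit in $G_{2r}$ is $\{0\}$. Indeed, by hyperbolicity every other complete orbit has a point outside a fixed ball around $0$, and a limit of such points as $r\to0$ would lie on a nontrivial complete orbit in $G$.

Let $K^u$ and $K^s$ be the compact sets of points whose backward and forward orbits, respectively, stay in $G_{2r}$. Then $K^u\cap K^s=\{0\}$. Near $0$ the set $K^u$ coincides with the local unstable manifold. Otherwise there would be backward orbits in $G_{2r}$ that start arbitrarily close to $0$ and leave a fixed small ball, and their exit points would accumulate at a nonzero point of $K^u\cap K^s$. Likewise, near $0$ the set $K^s$ is the local stable manifold. These manifolds are $C^2$ and tangent to $E^+$ and $E^-$. So the distances $d^u,d^s$ to $K^u,K^s$ satisfy $d^u(y)+d^s(y)\ge c|y|$ on $G$.

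We claim that for large $T_1$, if $S^ty\in G_r$ for all $t\in[0,T_1]$, then
\begin{equation}\label{eq:escape}
d^u(S^{T_1}y)\le\tfrac14d^u(y),\qquad d^s(S^{T_1}y)\ge4d^s(y).
\end{equation}
By compactness there is $T_0$, independent of $T_1$, such that the orbit lies in a fixed small neighborhood of $0$ during $[T_0,T_1-T_0]$. There, the distance to the local unstable manifold decreases at least by a factor $Ce^{-c(T_1-2T_0)}$.

On each of the two remaining intervals, $d^u$ grows at most by a constant factor. Indeed, if it is initially below a small threshold, the orbit of the nearest point of $K^u$ stays in $G_{2r}$ for time $T_0$, hence stays in $K^u$. Above the threshold the assertion is trivial. This proves the first inequality in~\eqref{eq:escape}, and time reversal gives the second.

Fix such $T_1$, and choose $M>k$ with $2^{2-M}e^{\Lambda T_1}\le1$. For the diffusion started at $y\in G$, let $\xi=\eps^{-1}\sup_{t\le T_1}|X_\eps(t)-S^ty|$. Its moments are bounded uniformly in $y$ and $\eps$. So we can choose $\varkappa$ with $\E(1+\xi/\varkappa)^{2M}\le2$. Define
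\[
\Vc(y)=\Bigl(\frac{\varkappa\eps+d^u(y)}{\varkappa\eps+d^s(y)}\Bigr)^M ,
\]
and choose $r_*$ so that $\max(d^u,d^s)\ge2\varkappa\eps$ on $G\setminus B_\eps$. Part (a) is immediate. Part (b) holds because the two manifolds deviate from $E^\pm$ quadratically.

To prove (c), let $y\notin B_\eps$. If the orbit of $y$ stays in $G_r$ up to time $T_1$, then~\eqref{eq:escape} gives $\Vc(S^{T_1}y)\le2^{-M}\Vc(y)$. Also $\Vc(X_\eps(T_1))\le(1+\xi/\varkappa)^{2M}\Vc(S^{T_1}y)$. So
\[
\Pc_{T_1}\Vc(y)\le2^{1-M}\Vc(y)\le\tfrac12e^{-\Lambda T_1}\Vc(y).
\]
If the orbit leaves $G_r$, then survival up to time $T_1$ requires $\xi\ge r/\eps$. This has probability $O(\eps^\infty)$, and (c) follows from (a). \hfill$\Box$

\end{document}
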